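\documentclass[twocolumn,floatfix,aps]{revtex4}
\usepackage{amsmath}

\begin{document}

\title{Dispersive $\pi\Xi$ phase shifts and $CP$ violation in $\Omega\rightarrow\pi\Xi$ decay}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The $CP$ asymmetries of $\Omega\to\pi\Xi$ depend on the $J=3/2$ $\pi\Xi$ phase shifts at the $\Omega$ mass, known so far from tree-level calculations without error estimates. We express their isospin differences by relativistic sum rules that include intermediate states of every spin and need no subtraction constant or off-shell parameter. With the $\Xi(1530)$ width, $\bar KN$ data related by $U$ spin and a Regge tail, we find $\delta_P^1-\delta_P^3=(-8.5\pm2.4)^\circ$ and $\delta_D^1-\delta_D^3=(0.7\pm0.5)^\circ$. Higher states cancel about half of the pole terms. In the heavy-baryon limit, for a positive spectrum of limited range, we prove that their $P$-wave contribution is bounded below by the second-order chiral contact term.
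\end{abstract}

\maketitle

\section{Introduction}

Hyperon decays were proposed as tests of $CP$ symmetry by Okubo and Pais \cite{OP}, and the observables now in use were analyzed in \cite{don}. BESIII has recently measured $CP$ asymmetries of $\Omega\to\Lambda K$ with entangled pairs, and points to $\Omega\to\pi\Xi$ as a complementary mode because of its different strong phases \cite{bes}. These phases have not been measured.

We know of two published values. Tandean and Valencia \cite{TV} found $\delta_P^1=-12.8^\circ$ and $\delta_P^3=1.1^\circ$ at leading order in heavy-baryon chiral perturbation theory (the upper index is $2I$). Barros \cite{Bar} used a relativistic Lagrangian with $\Xi$, $\Xi(1530)$, $\rho$ and scalar exchanges. He obtained $\delta_P^1=-10.17^\circ$, $\delta_P^3=0.11^\circ$, $\delta_D^1=0.21^\circ$ and $\delta_D^3=-0.08^\circ$. The coupling to $\bar K\Lambda$ was later included at leading order \cite{Tan}. The one-loop amplitudes of \cite{Hua} have no explicit $\Xi(1530)$, so they do not apply at $m_\Omega$.

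The $\Omega$ lies 139 MeV above the $\Xi(1530)$, where the nonresonant background is comparable to the pole. In a Lagrangian this background depends on contact terms, on the spin-3/2 off-shell parameter and on which exchanges are kept. Neither \cite{TV} nor \cite{Bar} assigns an error to the phases.

The aim of this paper is to obtain the background from spectral data. The method, partial-wave projection of fixed-$t$ dispersion relations, comes from $\pi N$ scattering \cite{CGLN,BS}. Two facts make it effective for $\pi\Xi$. The $I=3/2$ channel is exotic, so all resonances enter the Adler--Weisberger relation \cite{AW} with one sign, as they do for heavy mesons \cite{CP}. Also, the exchange $d\leftrightarrow s$ turns $\pi^\mp\Xi^0$ into $K^\mp n$, where the resonances are measured.

Section II identifies the phases that are needed. In Section III we derive the sum rules and an inequality, and in Section IV we evaluate them. The conclusions are in Section V.

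\section{Nonleptonic $\Omega^-$ decay}

The decay has a parity-conserving amplitude $P$ and a parity-violating amplitude $D$. Each has isospin components with strong phases $\delta_L^{2I}$ and weak phases $\phi_L^{2I}$. The decay parameters are
\begin{equation}
\alpha+i\beta=\frac{2P^*D}{|P|^2+|D|^2}.
\end{equation}
For elastic rescattering, and at lowest order in the $\Delta I=3/2$ amplitudes, comparison with the antiparticle decay gives \cite{don,Bar}
\begin{equation}
{\cal A}=\frac{\alpha+\bar\alpha}{\alpha-\bar\alpha}
=-\tan(\delta_P^1-\delta_D^1)\tan(\phi_P^1-\phi_D^1).
\label{ACP}
\end{equation}
The rate asymmetry of $\Omega^-\to\Xi^0\pi^-$ is \cite{TV}
\begin{equation}
\Delta=\sqrt2\,\frac{P_3}{P_1}\sin(\delta_P^3-\delta_P^1)\sin(\phi_P^3-\phi_P^1).
\label{rate}
\end{equation}

Let $\tau_L^{2I}=(S_L^{2I}-1)/2i$ be the elastic $J=3/2$ partial waves at $\sqrt s=m_\Omega$. We will calculate
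\begin{align}
X_L&={\rm Re}\,(\tau_L^1-\tau_L^3)\nonumber\\
&\simeq\sin(\delta_L^1-\delta_L^3)\cos(\delta_L^1+\delta_L^3),
\label{X}
\end{align}
with phases taken modulo $180^\circ$. The second line neglects the $\pi\Xi\to\bar K\Lambda$ amplitude. Its $P$-wave modulus was estimated in \cite{Tan} as 0.013, or 0.065 without closed channels, which changes (\ref{X}) by less than 1\%.

\section{Low energy $\pi\Xi$ sum rules}

Let $m$ and $\mu$ be the $\Xi$ and pion masses, and let $W=\sqrt s$. In the center-of-mass frame, $E$ is the baryon energy, $k$ the momentum and $x=\cos\theta$, so that $t=-2k^2(1-x)$. The pion has laboratory energy $\omega=(s-m^2-\mu^2)/2m$ and momentum $q=kW/m$. We put $\nu=\omega+t/4m$ and $\langle\,\cdot\,\rangle=\frac12\int_{-1}^1dx$. Primed kinematic quantities belong to an intermediate state of mass $W'$.

We write the isospin-odd invariant amplitudes as
\begin{equation}
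A^-=-\frac{\nu F_2}{2f_\pi^2},\qquad B^-=\frac{F_1+F_2}{2f_\pi^2}.
\end{equation}
The difference of the $I=1/2$ and $I=3/2$ amplitudes is three times the isospin-odd one. The projection of Appendix A then gives
\begin{equation}
X_L={\rm Re}\,\langle a_LF_1+c_LF_2\rangle,
\label{proj}
\end{equation}
where
\begin{align}
a_P&=C\,[(W-m)\,x+\zeta\,(W+m)P_2(x)],\nonumber\\
c_P&=C\,[(W-m-\nu)\,x+\zeta\,(W+m+\nu)P_2(x)],\nonumber\\
C&=\frac{3k(E+m)}{16\pi Wf_\pi^2},\qquad \zeta=\frac{E-m}{E+m}.
\label{ac}
\end{align}
For $a_D$ and $c_D$, interchange the explicit factors $x$ and $P_2(x)$.

We assume isospin symmetry, Mandelstam analyticity and Regge behavior. Since $A^-\sim\nu^{\alpha_\rho}$ and $B^-\sim\nu^{\alpha_\rho-1}$ with $\alpha_\rho<1$, no subtractions are needed:
\begin{align}
A^-&=\frac{2\nu}{\pi}\int_\mu^\infty d\omega'\,\frac{{\rm Im}A^-}{\nu'^2-\nu^2},\nonumber\\
B^-&=B_\Xi^-+\frac2\pi\int_\mu^\infty d\omega'\,\frac{\nu'\,{\rm Im}B^-}{\nu'^2-\nu^2},\nonumber\\
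B_\Xi^-&=\frac{m^2g^2}{f_\pi^2}\left[\frac1{m^2-s}+\frac1{m^2-u}\right].
\label{DR}
\end{align}
Here $\nu'=\omega'+t/4m$, and $mg/f_\pi$ is the $\pi\Xi\Xi$ coupling.

Label an intermediate wave by $n=J+\frac12$ and by $\eta=\pm1$ for $J=l\pm\frac12$. With Legendre polynomials of argument $x'=1+t/2k'^2$, define
\begin{align}
p&=\frac{P_n'-P_{n-1}'}{n},\qquad r=\frac{P_n'+P_{n-1}'}{n},\nonumber\\
h&=\frac{(m+\omega')\,p-\eta W'r}{q'^2}.
\end{align}
Appendix A shows that this wave contributes
\begin{equation}
{\rm Im}B^-=Nh,\qquad {\rm Im}A^-=N(p-\omega'h),
\label{Im}
\end{equation}
with $N=4\pi nq'\,{\rm Im}(\tau^1-\tau^3)/3k'^2$. Introduce the weight
\begin{equation}
dw=\frac{16f_\pi^2}{3}\,\frac{nq'}{k'^2\omega'^2}\,{\rm Im}(\tau^1-\tau^3)\,d\omega'.
\label{w}
\end{equation}
Substituting (\ref{Im}) in (\ref{DR}), the contribution to $F_i$ is $\int dw\,\hat F_i$, where
\begin{align}
\hat F_1&=\lambda\left(p+\frac{t\,h}{4m}\right),\qquad \hat F_2=\lambda\,(\omega'h-p),\nonumber\\
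\lambda&=\frac{\omega'^2}{\nu'^2-\nu^2}.
\label{Fhat}
\end{align}
Equation (\ref{proj}) becomes the pair of sum rules
\begin{align}
X_L&=X_L^\Xi+\sum_{n,\eta}{\rm PV}\!\!\int dw\,K_L,\nonumber\\
K_L&=\langle a_L\hat F_1+c_L\hat F_2\rangle.
\label{SR}
\end{align}
They involve no chiral or heavy-baryon expansion, and $dw$ includes all inelastic channels. By orthogonality, $K_L$ has a pole at $W'=W$ only when the intermediate wave is the wave $L$ itself.

Only the crossed $\Xi$ pole contributes to $J=3/2$. In terms of Legendre functions $Q_l$ of argument $(s-m^2-2\mu^2)/2k^2-1$,
\begin{align}
X_P^\Xi&=-\frac{Cm^2g^2}{k^2}\,[(W-m)Q_1-\zeta(W+m)Q_2],\nonumber\\
X_D^\Xi&=\frac{Cm^2g^2}{k^2}\,[(W-m)Q_2-\zeta(W+m)Q_1].
\label{pole}
\end{align}

Chiral symmetry fixes the total weight. Every wave has $\hat F_1=1$ at $\nu=t=0$, and the on-shell Adler--Weisberger relation \cite{AW,BPP} reads
\begin{equation}
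g^2+\sum_{n,\eta}\int dw\,\hat F_1\Big|_{\nu=0,\;t=2\mu^2}=1+O(\mu^2).
\label{AWeq}
\end{equation}
A narrow $I=1/2$ resonance of mass $M$ has ${\rm Im}\,\tau^1=\frac\pi2\Gamma_{\pi\Xi}\,\delta(W'-M)$. Its weight is therefore positive:
\begin{equation}
w=\frac{8\pi f_\pi^2}{3}\,\frac{n\,\Gamma_{\pi\Xi}}{k'^3}\,\frac{q'^2}{\omega'^2}.
\label{wres}
\end{equation}

Positivity constrains the effect of the higher states. Let
\begin{equation}
\kappa=\hat F_2\big|_{\nu=t=0}=\frac{m\omega'+\mu^2-\eta n\,\omega'W'}{q'^2}.
\end{equation}
At second chiral order, a heavy state is replaced by the contact term $\hat F_2=\kappa$, the analogue of $c_4$ in $\pi N$ scattering. Since $\langle a_P\rangle=0$, its kernel is then
\begin{equation}
K_P^{(2)}=\kappa\,\langle c_P\rangle=-\frac{Ck^2}{6m}\,\kappa.
\end{equation}
Put $\varrho=k^2/k'^2$ and $y=l(l+1)\varrho$. Thus $y=(kb)^2$, where $b$ is the impact parameter of the intermediate wave. At $W=m_\Omega$, the condition $y\le3$ means $b\le1.17$ fm.

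\medskip
\noindent{\bf Proposition.} {\it In the limit $m\to\infty$ at fixed $\omega$ and $\omega'$, every wave with $\omega'>\omega$ and $y\le3$ satisfies $K_P\ge K_P^{(2)}$. Any positive spectrum of such waves therefore obeys}
\begin{equation}
\sum\int dw\,K_P\ \ge\ -\frac{Ck^2}{6m}\sum\int dw\,\kappa .
\label{ineq}
\end{equation}

\noindent{\it Proof.} The Legendre recurrences give
\[
p=P_l-\frac{\eta(1-x')P_l'}{n},\qquad \eta r=p+\frac{2\eta P_l'}{n}.
\]
In the limit, $h\to-2m\eta P_l'/nk'^2$. Hence $\hat F_1\to\lambda P_l$ and $\hat F_2\to\lambda\omega'h$, with $\lambda=\omega'^2/(\omega'^2-\omega^2)>1$. Also $a_P\to C\omega x$ and $c_P\to-Ck^2(1-x^2)/4m$. An integration by parts gives $\varrho\langle(1-x^2)P_l'\rangle=2\langle xP_l\rangle$. Writing $\langle xP_l(x')\rangle=y\varphi/6$, we obtain
\begin{equation}
K_P=\frac{Cy}{6}\,\lambda\varphi\left(\omega+\frac{\eta\omega'}{n}\right),\quad
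K_P^{(2)}=\frac{Cy}{6}\,\frac{\eta\omega'}{n}.
\label{HB}
\end{equation}
Both vanish for $l=0$. For $l\ge1$, expansion of $P_l$ about $x'=1$ yields the terminating series
\[
\varphi=1-\frac{y_1}{4}+\frac{y_1y_2}{40}-\frac{y_1y_2y_3}{720}+\dots,
\]
where $y_j=y-j(j+1)\varrho$ and successive terms have the ratio $-y_j/[j(j+3)]$. For $y\le3$ the terms alternate and decrease, so $0<\varphi\le1$.

If $\eta=-1$, then $n=l$ and $K_P^{(2)}<0$. The claim follows from
\[
\frac{K_P}{K_P^{(2)}}=\lambda\varphi\left(1-\frac{l\omega}{\omega'}\right)\le\frac{\omega'}{\omega'+\omega}<1.
\]

If $\eta=+1$, then $n=l+1$ and $K_P^{(2)}>0$. Since $\omega/\omega'\ge k/k'$, we have $K_P/K_P^{(2)}\ge(1+\sqrt y)\,\varphi$. For $l=1$, $\varphi=1$ and we are done. For $l\ge2$ the series gives $\varphi\ge1-\frac14y_1(1-y_2/12)$, and
\[
y_1\Big(1-\frac{y_2}{12}\Big)=y\Big(1-\frac y{12}\Big)+\varrho\Big(\frac{2y}3-2-\varrho\Big).
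\]
The last term is negative, so $\varphi\ge1-y/4+y^2/48$. It remains to check that $(\sqrt y+y)(1-y/12)\le4$. The left side increases on $[0,3]$ and equals 3.55 at $y=3$. This completes the proof.

\medskip
For these states, all orders beyond the second add up to a positive contribution, while the $\Xi$ and $\Xi(1530)$ poles contribute negatively.

\section{Phase shifts at the $\Omega$ mass}

We now return to the relativistic kernels. We take $m=1.3183$, $\mu=0.138$, $W=1.6725$ and $f_\pi=0.0922$, all in GeV. Then $k=0.2914$ GeV, $\omega=0.3946$ GeV, $C=3.264$ GeV$^{-1}$ and $\zeta=0.01192$. Table~\ref{t1} lists the kernels, evaluated as in Appendix B, and Table~\ref{t2} collects the contributions.

\begin{table}[t]
\caption{Intermediate resonances. Masses are in GeV and widths in MeV. The first row uses the measured $\Xi(1530)$ width, and the others use Eq.~(\ref{U}).}
\label{t1}
\begin{ruledtabular}
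\begin{tabular}{ccccccrrr}
$J^P$&$M_\Sigma$&$\Gamma_{\bar KN}$&$W'$&$\Gamma_{\pi\Xi}$&$w$&$\kappa$&$K_P$&$K_D$\\ \hline
$3/2^+$& & &1.5334&9.7&0.239&$-11.8$&$-1.003$&0.019\\
$1/2^+$&1.660&20&1.810&28&0.028&5.8&$-0.142$&$-0.001$\\
$3/2^-$&1.675&6.3&1.825&8.7&0.016&9.4&0.161&0.330\\
$5/2^-$&1.775&48&1.925&60&0.100&$-6.2$&0.611&$-0.021$\\
$5/2^+$&1.915&12&2.065&14&0.013&8.1&0.114&0.199\\
$7/2^+$&2.030&36&2.180&41&0.036&$-6.6$&0.477&$-0.020$
\end{tabular}
\end{ruledtabular}
\end{table}

{\it Poles.} The Goldberger--Treiman relation and the lattice axial charge \cite{RQCD} give $|g|=0.27\pm0.01$. Equation (\ref{pole}) gives $X_P^\Xi=-0.319g^2$ and $X_D^\Xi=-0.0065g^2$.

The width $9.1\pm0.5$ MeV of the $\Xi(1530)^0$ \cite{PDG}, with $k'^3$ averaged over its two charge modes, gives $\Gamma/k'^3=2.69\pm0.15$ GeV$^{-2}$. The correction for finite width is calculated in Appendix B.

{\it $S$ waves.} Here $p=r=1$ and $h=1/(m+\omega'+W')$, and only the crossed term survives:
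\[
K_P=\frac{Cm\omega'^2h}{2k^2}\big[(W'+2m-W)Q_1+\zeta(W'+2m+W)Q_2\big].
\]
The argument of $Q_l$ is $m(\omega'+\omega)/k^2-1$. This kernel is only 0.007 at $W'=1.62$ GeV and 0.015 at 2.3 GeV. The poorly known $\Xi(1620)$ and $\Xi(1690)$, with their usual $1/2^-$ assignment, are thus unimportant although they lie close to $m_\Omega$.

{\it Higher resonances.} The exchange $d\leftrightarrow s$ maps $\Sigma^{*-}\to K^-n$ onto $\Xi^{*-}\to\pi^-\Xi^0$ in any multiplet, so no $F/D$ ratio enters. With the standard barrier factor \cite{SGM},
\begin{equation}
\Gamma_{\pi\Xi}=\frac32\,\frac{M_\Sigma}{W'}\left(\frac{k'}{k_{\bar KN}}\right)^{2l+1}\Gamma_{\bar KN}.
\label{U}
\end{equation}
We use the central $\Sigma^*$ parameters of \cite{PDG} and set $W'=M_\Sigma+0.15$ GeV. The two momenta then agree within about 3\%, so the form of the barrier hardly matters.

The largest term is insensitive to the assumed mass. Moving the $5/2^-$ state to 1.95 GeV gives $\Gamma_{\pi\Xi}=71$ MeV, $w=0.107$ and $K_P=0.575$, and leaves $wK_P=0.061$ unchanged.

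Two comparisons indicate the size of $SU(3)$ breaking. The multiplet fit of \cite{GP} gives 84 MeV in place of this 71 MeV. Scaling from $\Gamma(\Delta(1950)\to\pi N)\simeq114$ MeV gives 32 MeV for the $7/2^+$ state, in place of 41 MeV. These two states dominate the sum, to which we assign a common error of 35\%.

Nonresonant absorption is expected to cancel in $\tau^1-\tau^3$ \cite{FH}. For its remainder and for unlisted states we allow $\pm0.015$ in $X_P$ and $\pm0.004$ in $X_D$. The first allowance is the effect of an extra $3/2^+$ state at 2 GeV with $\Gamma_{\pi\Xi}\simeq60$ MeV.

{\it High energies.} Above $W'=2.3$ GeV, that is $\omega'>1.34$ GeV, we use $\rho$ Regge exchange. By the optical theorem, $\sum dw=2f_\pi^2q'\Delta\sigma\,d\omega'/\pi\omega'^2$, with $\Delta\sigma=\sigma_{\pi^-\Xi^0}-\sigma_{\pi^+\Xi^0}$. Universality of the $\rho$ coupling equates this to the $\pi p$ difference \cite{DL},
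\[
\Delta\sigma=8.46\,(2m_N\omega'/{\rm GeV}^2)^{-0.4525}\ {\rm mb}.
\]
The resulting weight is 0.17, to which we assign a 25\% error.

This absorptive part is concentrated near $b=1$ fm \cite{Har}. For $2kb=2,3,4$, or $b=0.7$--$1.35$ fm, Appendix B gives
\begin{align*}
K_P&=0.15+0.13\eta,\quad 0.24+0.15\eta,\quad 0.26+0.14\eta,\\
K_D&=0.02-0.03\eta,\quad 0.06-0.08\eta,\quad 0.10-0.13\eta.
\end{align*}
We take the mean, with an error of 0.05 in $K_P$. The four higher resonances with $J\ge3/2$ have the weighted average $\bar\eta=0.65$. For the tail we use $\bar\eta=0.5\pm0.5$.

\begin{table}[t]
\caption{Contributions to the sum rules (\ref{SR}), in units of $10^{-3}$. Errors are added in quadrature.}
\label{t2}
\begin{ruledtabular}
\begin{tabular}{lrr}
 &$X_P$&$X_D$\\ \hline
$\Xi$&$-23\pm2$&$-0.5$\\
$\Xi(1530)$&$-240\pm13$&$4.6\pm0.3$\\
finite width&$-12\pm6$&0\\
$S$ waves&$1\pm1$&0\\
higher resonances&$79\pm28$&$5\pm2$\\
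unlisted strength&$0\pm15$&$0\pm4$\\
Regge tail&$49\pm19$&$4\pm7$\\ \hline
total&$-146\pm40$&$13\pm8$
\end{tabular}
\end{ruledtabular}
\end{table}

Inserting the totals in (\ref{X}), we find
\begin{align}
\delta_P^1-\delta_P^3&=(-8.5\pm2.4)^\circ,\label{resP}\\
\delta_D^1-\delta_D^3&=(0.7\pm0.5)^\circ.\label{resD}
\end{align}
The cosine in (\ref{X}) is close to one. Varying $\delta_P^3$ from $-1^\circ$ to $2^\circ$ moves (\ref{resP}) by less than $0.1^\circ$ in either direction.

{\it Checks.} The normalization (\ref{AWeq}) was not imposed on the resonances or the tail. The $\Xi$ contributes 0.07 to it. The $\Xi(1530)$, for which $\hat F_1=1.76$ at $\nu=0$, $t=2\mu^2$, contributes 0.42. The higher resonances and the tail add 0.19 and 0.17, up to $O(\mu^2)$ terms. This leaves about 0.15 for the $S$ waves, the value used in Table~\ref{t2}, and little room for missing states.

A second estimate of the states beyond the $\Xi(1530)$ uses neither $\bar KN$ nor Regge data. Saturate their sum by $\rho$ exchange with vector-dominance couplings, as is customary for $\pi N$ \cite{BKM}:
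\begin{equation}
F_1={\rm const}+\frac{1}{1-t/m_\rho^2},\qquad F_2=\frac{\kappa_V}{1-t/m_\rho^2}.
\end{equation}
The measured magnetic moments give $\kappa_V=(\mu_{\Xi^0}-\mu_{\Xi^-})\,m/m_p-1=-1.84$. With $m_\rho=0.775$ GeV, Eq.~(\ref{proj}) gives $0.069+0.053=0.122$ for the $P$ wave. The corresponding entries of Table~\ref{t2} add up to $0.129\pm0.037$. The same states give $\sum w\kappa=-1.2\pm0.6$, compatible with $\kappa_V$.

Finally, all five higher resonances have $y<3$. Their relativistic kernels satisfy $K_P\ge-0.035\,\kappa$, the inequality of the Proposition with the physical value of $Ck^2/6m$.

\section{Summary and conclusions}

We have determined the isospin differences of the $J=3/2$ $\pi\Xi$ phase shifts at the $\Omega$ mass, Eqs.~(\ref{resP}) and (\ref{resD}). To our knowledge this is their first dispersive determination, and the first with an error budget. The $\Xi$ and $\Xi(1530)$ alone give $X_P=-0.275$. Higher states cancel about half of this, mainly through the $5/2^-$ and $7/2^+$ resonances and the Regge tail.

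The leading-order difference $-13.9^\circ$ of \cite{TV} is larger in magnitude than (\ref{resP}) by more than twice our error. The strong factor in the rate asymmetry (\ref{rate}) becomes
\begin{equation}
\sin(\delta_P^3-\delta_P^1)=0.15\pm0.04
\end{equation}
instead of 0.24. Predictions based on (\ref{rate}) fall by about 40\%, whatever the source of the weak phases.

The differences $-10.3^\circ$ and $0.29^\circ$ of \cite{Bar} lie within our errors. The agreement of the two estimates in Section IV suggests why: $\rho$ exchange represents, on average, the higher resonances that the model omits.

The individual phases also involve the isospin-even amplitude. It needs a subtraction, and we have not determined it. As an external input we take $\delta_P^3=(0.5\pm1.5)^\circ$ and $\delta_D^3=(0\pm0.3)^\circ$, which cover the values in \cite{TV,Bar}. Then $\delta_P^1=(-8.0\pm2.8)^\circ$, $\delta_D^1=(0.7\pm0.6)^\circ$ and
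\begin{equation}
\tan(\delta_P^1-\delta_D^1)=-0.15\pm0.05 .
\end{equation}
In \cite{Bar} this factor of ${\cal A}$ was $-0.18$, against $-0.12$ for $\Lambda\to p\pi^-$, and $\Omega$ decay was concluded to have the larger one. Within our error the two cannot be distinguished. Rescattering from $\bar K\Lambda$ adds further terms to (\ref{ACP}) and (\ref{rate}), linear in the mixing amplitude \cite{Tan}, which we have not recalculated.

The sum rules (\ref{SR}) are exact under the stated assumptions, and the inequality (\ref{ineq}) is proved in the heavy-baryon limit. The errors assigned to $SU(3)$ breaking, unlisted states and the Regge tail are estimates, not rigorous limits. The largest of them can be reduced by one measurement, the $\pi\Xi$ width of the $5/2^-$ cascade near 1.95 GeV.

\appendix

\section{Basic formalism}

For $T=\bar u\,[A+\frac12(\not\!k_i+\not\!k_f)B]\,u$, the isospin amplitudes are $T^++2T^-$ for $I=1/2$ and $T^+-T^-$ for $I=3/2$. The partial waves $f_{l\pm}=\tau_{l\pm}/k$ follow from \cite{CGLN}
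\begin{align}
f_1&=\frac{E+m}{8\pi W}\,[A+(W-m)B],\nonumber\\
f_2&=\frac{E-m}{8\pi W}\,[-A+(W+m)B],\nonumber\\
f_{l\pm}&=\langle P_lf_1+P_{l\pm1}f_2\rangle.
\label{f12}
\end{align}
Taking $f_{1+}$ and $f_{2-}$ gives (\ref{proj}) and (\ref{ac}). The inverse relations are
\begin{align*}
f_1&=\sum_l(f_{l+}P'_{l+1}-f_{l-}P'_{l-1}),\\
f_2&=\sum_l(f_{l-}-f_{l+})P'_l .
\end{align*}
A single wave $f$ thus contributes $nfp$ to $f_1+f_2$ and $\eta nfr$ to $f_1-f_2$. At energy $W'$, Eq.~(\ref{f12}) then gives
\begin{align*}
{\rm Im}\,(A^-+\omega'B^-)&=Np,\\
{\rm Im}\,[E'A^-+m(W'-E')B^-]&=\eta mNr,
\end{align*}
with $N=4\pi W'n\,{\rm Im}f^-/m$. We solve these using $E'W'=m(m+\omega')$ and $\omega'E'-m(W'-E')=mq'^2/W'$, and obtain (\ref{Im}).

The expansion of the absorptive part converges for $-t<4k'^2+t_B(s')$, where $t_B$ is the boundary of the double spectral region. The two $\pi N$ boundaries \cite{DHKM}, with $m_N$ replaced by $m$, are
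\begin{align*}
t_B&=4\mu^2+\frac{16\mu^4(s'+3m^2-3\mu^2)}{[s'-(m+2\mu)^2][s'-(m-2\mu)^2]},\\
t_B&=16\mu^2+16\mu^4/k'^2 .
\end{align*}
The minimum of $4k'^2+t_B$ is about $27\mu^2$. The $u$-channel singularities lie further out, at $-t\ge4m\mu$. Our projection needs only $-t\le4k^2=17.8\mu^2$.

\section{Projection integrals}

For $n\le4$ the integrand of $K_L$ is a polynomial of low degree times the slowly varying factor $\lambda$. The three-point Gauss rule, with nodes $x=(\sqrt{3/5},0,-\sqrt{3/5})$, is accurate to about $10^{-3}$. In terms of the values at these nodes,
\begin{align*}
K_P={}&(0.2617,-0.0259,-0.2358)\cdot\hat F_1\\
&+(-0.00864,-0.02899,0.00261)\cdot\hat F_2,\\
K_D={}&(0.1535,-0.2569,0.1034)\cdot\hat F_1\\
&+(0.01628,0.00592,-0.02178)\cdot\hat F_2.
\end{align*}
For the $\Xi(1530)$, Eq.~(\ref{Fhat}) gives $\hat F_1=(-0.064,1.526,3.389)$ and $\hat F_2=(5.30,3.67,1.72)$. For the $5/2^-$ state it gives $\hat F_1=(1.067,0.113,-0.527)$ and $\hat F_2=(-7.87,-5.16,-2.64)$.

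For $W'\to\infty$ at fixed $b=n/k'$,
\[
\hat F_1\to J_0(b\sqrt{-t}),\qquad \hat F_2\to-\frac{2\eta m\,J_1(b\sqrt{-t})}{\sqrt{-t}}.
\]
With $z=2kb$, the Legendre moments needed for the Regge kernels are
\begin{align*}
\langle P_j\hat F_1\rangle&=2J_{2j+1}(z)/z,\\
\langle P_j\hat F_2\rangle&=-\frac{4\eta mb}{z^2}\Big[1-J_0(z)-2\sum_{i=1}^jJ_{2i}(z)\Big].
\end{align*}

The direct-channel part of the $3/2^+$ contribution to $X_P$ is
\[
\frac1\pi\,{\rm PV}\!\!\int\frac{dW'}{W'-W}\,\frac{{\rm Im}(\tau^1-\tau^3)}{\sigma(W')},\quad
\sigma=\frac{k'^3(E'+m)W}{k^3(E+m)W'}.
\]
For a $\Xi(1530)$ of zero width and mass $M$, it equals $-T_0=-0.221$. To include the width, put $\chi=(W'-M)/(W-M)$ and use the line shape
\[
\tan\delta=-T_0\,\sigma\,(1-\chi/\ell)/\chi .
\]
The value $\ell=2.7$ reproduces our phase at $\chi=1$. As a distribution,
\[
\sin^2\delta=\pi T_0\,\sigma(M)\,\delta(\chi)+{\rm Pf}\,\tan^2\delta+O(T_0^3),
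\]
where Pf denotes the finite part. Integrating from threshold to the zero of $\tan\delta$, the correction is
\[
\frac{T_0^2}{\pi}\,{\rm Pf}\!\int_{-0.554}^{\ell}d\chi\,\frac{\sigma\,(1-\chi/\ell)^2}{\chi^2(\chi-1)}.
\]
On this interval $\sigma\simeq0.16+0.47\chi+0.37\chi^2$. Partial fractions give $-0.77$ for the integral and $-0.012$ for the correction. The choices $\ell=2$ and $\ell=4$ give $-0.009$ and $-0.013$. We assign an error of 50\%, which also allows for inelasticity and the crossed term.

\end{document}
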